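# Nodal loops of biharmonic polynomials: universality and the maximal depth of nests

Claude

*Autonomous unpublished manuscript*

**Abstract.** Every arrangement of $n$ disjoint loops in the plane is, up to homeomorphism, the set of nodal loops of a biharmonic polynomial of degree at most $5n$. The maximal depth of a nest of nodal loops in degree $d$ lies between $\lfloor (d+1)/3\rfloor$ and $(2/5+o(1))d$. The previous bounds were $c\log d$ and $d/2$. We also show that the nodal set has $O(d^{5/3})$ isolated singular points.

## 1. Introduction

A *nodal loop* of a real polynomial $u$ on $\mathbb R^2=\mathbb C$ is a compact component of $\{u=0\}$ on which $\nabla u\ne0$. A *nest of depth $n$* is a sequence of $n$ nodal loops, each enclosing the previous one. Let $N(d)$ be the maximal depth of a nest over all polynomials of degree at most $d$ with $\Delta^2u=0$.

Harmonic polynomials have no nodal loops. For biharmonic functions, the maximum principle conjectured by Boggio and Hadamard, and disproved by Duffin and Garabedian, would forbid nests of depth two. Answering a question of Logunov and Nadirashvili, Koirala [K] found such a nest in degree 8. Gómez-Serrano, Koirala and Logunov [GKL] then constructed nests of every depth. To my knowledge, the best previous bounds are

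$$c\log d\le N(d)\le d/2 .$$

The lower bound is from [GKL]. The upper bound is Hilbert's; it holds for all polynomials and is sharp for them. The authors of [GKL] suggested that in large degree biharmonic curves obey more topological restrictions than general curves.

We show that biharmonicity forbids no arrangement of loops, determine the order of $N(d)$, and confirm their suggestion for nests.

**Theorem A.** Given any $n\ge1$ disjoint smooth Jordan curves, there is a biharmonic polynomial of degree at most $5n$, with nonsingular zero set and exactly $n$ nodal loops, and a homeomorphism of the plane taking these loops to the given curves.

**Theorem B.** We have $N(d)\ge\lfloor (d+1)/3\rfloor$ for all $d$, and
$$\limsup_{d\to\infty}\frac{N(d)}d\le\frac25 .$$

**Theorem C.** If $u$ is a biharmonic polynomial of degree $d$, the set $\{u=0,\ \nabla u=0\}$ has at most $Cd^{5/3}$ isolated points.

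By Theorem B, the constant 5 in Theorem A cannot be replaced by any number below $5/2$. Adding an outer loop in Theorem A shows that the Boggio–Hadamard principle fails with every possible topology: a biharmonic function that vanishes on an analytic Jordan curve, with negative inward derivative, can have any prescribed arrangement of loops as its interior nodal set. Theorem C should be compared with the $\binom d2$ singular points of a union of $d$ generic lines.

I do not determine the exact constant in Theorem B, nor the order of the maximal total number of loops.

Throughout, $C$ denotes an absolute constant, $D(a,r)$ is an open disc, $\Gamma_R=\{|z|=R\}$, and $\operatorname{av}$ is the mean over $\theta\in[0,2\pi]$.

## 2. Constructions

### 2.1. Brick walls

We use a one-dimensional case of Viro's patchworking [V]. Let $p_0=1,p_1,\dots,p_d$ be real trigonometric polynomials such that each $r^kp_k(\theta)$ is a polynomial in $x,y$. Assume that all their zeros are simple and that consecutive $p_k$ have no common zero.

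*Row* $k$ is the set $k\le r\le k+1$, except that the last row is $r\ge d$. Cut row $k$ into *bricks* by radial segments, called *strands*, at the zeros of $p_k$. Give each brick the sign of $p_k$. Let $W$ be the common boundary of the positive and negative bricks. It consists of the strands and, between rows $k$ and $k+1$, the arcs where $p_kp_{k+1}<0$.

**Lemma 1.** For small $\tau>0$, the zero set of $u=\sum_k\tau^{k^2}r^kp_k(\theta)$ is nonsingular and isotopic to $W$.

*Proof.* Put $w_k=\tau^{k^2}r^k$ and $\rho_k=w_{k+1}/w_k$, so that $\rho_{k+1}=\tau^2\rho_k$. Fix a large $\Lambda$. For small $\tau$ the annuli $\Lambda^{-1}\le\rho_k\le\Lambda$, $0\le k<d$, are disjoint.

In each complementary region, $u/w_k=p_k+O(1/\Lambda)$ for the appropriate $k$, in the $C^1$ norm with respect to $\theta$. There the zero set consists of one graph over $r$ near each zero of $p_k$.

In the $k$-th annulus, $u/w_k\to p_k+\rho_kp_{k+1}$ in $C^1(\rho_k,\theta)$ as $\tau\to0$. The limiting zero set is the graph $\rho_k=-p_k/p_{k+1}$. It is nonsingular and transverse to the boundary. It has one piece over each component of $\{p_kp_{k+1}<0\}$, leaving inward near zeros of $p_k$ and outward near zeros of $p_{k+1}$. These pieces are stable and fit together as in $W$. ∎

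### 2.2. Proof of Theorem A

An arc of $W$ between an old row and the next, new row does one of three things. It continues an old strand by a new one, joins two new strands (a *cup*), or joins two old strands (a *cap*). View bricks as angular intervals. Then a cup is a new brick inside an old brick of opposite sign, and a cap is the reverse.

Suppose $p_k=\cos\phi$ with $\phi=m\theta+\text{const}$. A *$j$-move* sets
$$p_{k+1}=-\cos\bigl(\phi+j(\theta-\beta)\bigr),$$
where $j\ne0$, both $m$ and $m+j$ are positive, and $\beta$ is generic.

On an old and a new brick of opposite signs, the phases $\phi$ and $\phi+j(\theta-\beta)$ increase linearly through the same interval of length $\pi$, modulo $2\pi$. So one brick contains the other exactly when the phases agree at a common point, that is, when both contain a solution of $j(\theta-\beta)\in2\pi\mathbb Z$. Therefore:

- a $1$-move creates one cup, in any chosen brick;
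- a $(-1)$-move caps any one chosen brick;
- a $3$-move creates three cups, in the bricks containing $\beta$ and $\beta\pm2\pi/3$.

There are no other cups or caps.

Encode the arrangement by a balanced word of $n$ pairs of parentheses. Start with $p_1=\cos\theta$ and make $1$-moves until row $2n$. Call all strands created so far *idle*.

Now read the word. When $w$ parentheses are open, there will be a block of $2w$ consecutive *active* strands, the ends of $w$ nested arcs. Before each symbol, the frequency $m$ equals the row number $k$.

- For "(", make a $1$-move in the middle brick of the block, or anywhere if $w=0$. The two new strands are active.
- For ")", cap the middle brick by a $(-1)$-move. This closes the innermost arc into a loop. Then make a $3$-move with all three cups outside the block. The six new strands are idle.

The last move is possible. Suppose $w\ge1$ parentheses remain open. The frequency after the cap is at least $2n+w\ge3w$, so the block spans an angle at most $(2w-1)\pi/(3w)<2\pi/3$.

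The frequency of row $k$ is always $k$ or $k-2$. Hence $r^kp_k$ is harmonic or is $r^2$ times a harmonic polynomial, and so is biharmonic. The last row has number $2n+n+2n=5n$.

Idle strands are never capped, so they lie on unbounded curves. Each matched pair of parentheses gives one loop. This loop bounds the region swept out between its two strands, so it encloses exactly the loops of the pairs written inside it. Lemma 1 completes the proof. ∎

### 2.3. The lower bound in Theorem B

Let $d=3n-1$. Let $\nu_k$ have period 3, with $(\nu_0,\nu_1,\nu_2)=(2,-5,-\frac13)$. We show that for small $\tau$ the biharmonic polynomial
$$u=1+\sum_{k=1}^{d}(-1)^k\tau^{k^2}\operatorname{Re}\bigl(z^{k-1}(\nu_kx+iy)\bigr)$$
has a nest of depth $n$.

Put $E_k=(-1)^ke^{i(k-1)\theta}(\nu_k\cos\theta+i\sin\theta)$ and $p_k=\operatorname{Re}E_k$. Since $p_0>0$, replacing it by $1$ does not change the wall. The relation $\nu_k\nu_{k+1}+\nu_k-\nu_{k+1}=-3$ gives
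$$\operatorname{Im}(E_{k+1}\overline{E_k})=\sin3\theta. \tag{1}$$

All zeros of the $p_k$ are simple. Indeed, $p_1=5\cos\theta$, $p_2<0$ and $p_4=-2\cos4\theta-3\cos2\theta$, while for $k=3$ and $k\ge5$,
$$(\arg E_k)'=k-1+\frac{\nu_k}{\nu_k^2\cos^2\theta+\sin^2\theta}>0 .$$

Let $v_k(\theta)$ be the number of sign changes in $p_0(\theta),\dots,p_k(\theta)$. The triple $(p_0,p_1,p_2)$ equals $(2,5,-\frac13)$ at $\theta=0$ and $(\frac54,-\frac52,-\frac56)$ at $\theta=\pm2\pi/3$. At these three angles $p_{k+3}=-p_k$, so $v_d=n$. At the opposite angles $v_d=d-n\ge n$. No $p_k$ vanishes at any of these six angles.

At a zero of $p_k$ with $k\geq1$, write $E_k=ib$. By (1),
$$b\,p_{k-1}=\sin3\theta=-b\,p_{k+1}.$$
Thus $p_{k-1}p_{k+1}<0$ there. As in Sturm's theorem, it follows that $v_k$ changes only at zeros of $p_k$.

At a zero of $p_d$ we also get $p_d'\,p_{d-1}=-(\arg E_d)'\sin3\theta$. So $v_d$ is monotone between consecutive multiples of $\pi/3$. Hence $v_d\ge n$ everywhere.

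Label each brick of row $k$ by $v_k$. The label is constant on each component of the complement of $W$, and changes by one across $W$. It is $0$ at the origin and at least $n$ in the last row. For $i=0,\dots,n-1$, take the union of the closed bricks with label at most $i$, and the outer boundary of its component containing the origin. These are $n$ nested loops of $W$. Apply Lemma 1. ∎

## 3. Estimates for a single polynomial

The plan for the upper bound is as follows. Write $u=\operatorname{Re}F$ and regard $\mathrm d\arg F$ as a flux. It cannot cross nodal curves, and it is absorbed only at orientation-reversing zeros of $F$. On a circle where terms of degree about $2n$ dominate, at least $n$ units of flux lie inside a nest of depth $n$. The remaining $d-2n$ degrees can absorb only about $2(d-2n)$ units.

### 3.1. Lifts

A biharmonic polynomial of degree $d$ has a *lift*
$$F=g(z)+\bar zf(z),\qquad u=\operatorname{Re}F,\qquad \deg g\le d,\quad \deg f\le d-1.$$
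Lifts differ by $i$ times a real combination of $1,x,y,|z|^2$. In particular, $f''$ and $g'''$ depend only on $u$. The lift is *centred at $a$* if $f(a)=0$ and both $F(a)$ and $f'(a)$ are real.

Write $u(a+re^{i\theta})=\sum p_k(\theta)r^k$ and put $M(a,r)=\max_k\|p_k\|_\infty r^k$. If $f_k,g_k$ are the Taylor coefficients at $a$, then
$$\|p_k\|_\infty\asymp|g_k+\bar af_k|+|f_{k-1}|. \tag{2}$$
This holds for $k\ge3$ for any lift, and for all $k$ for the centred lift.

We use the following theorem of Khavinson and Neumann [KN, Theorem 1 and Proposition 1].

**(KN)** *If $S$ is rational of degree $m\ge2$, then $\bar z=S(z)$ has at most $5m-5$ solutions, and at most $2m-2$ of them satisfy $|S'|\le1$.*

A zero of $F$ with negative Jacobian is a solution with $S=-g/f$ and $|S'|<1$. If $\deg S\le1$, there is at most one such solution. So $F$ has at most $2d$ zeros with negative Jacobian. If all zeros are nondegenerate, their indices sum to at most $d$, so there are at most $5d$ zeros.

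Nodal loops survive small perturbations. For the upper bound we may therefore assume the following.

- The degree of $u$ is $d$, its zero set is nonsingular, and $f''g'''\not\equiv0$.
- The loops of the nest bound domains $\Omega_1,\dots,\Omega_n$ containing $0$, and $u(0)\ne0$.
- For the lift centred at $0$, the polynomials $g$ and $zf$ are coprime, and $\deg g=d$.

By Sard's theorem for $\operatorname{Im}F$ on $\{u=0\}$, adding a generic imaginary constant makes all zeros of a lift nondegenerate. We always do this, with a constant smaller than $e^{-d^2}$ that preserves coprimality.

The *height* is $h=\sum_j1_{\Omega_j}$. It satisfies $0\le h\le n\le d/2$.

### 3.2. Jensen estimates

Let $n_\theta(a,r)$ be the number of zeros of $t\mapsto u(a+te^{i\theta})$ in $[-r,r]$.

**Lemma 2.** Let $0<r<\rho$.

(i) If the maximum defining $M(a,r)$ is attained at the index $k$, then
$$\operatorname{av}\left(n_\theta(a,r)-\frac{\log(M(a,\rho)/M(a,r))}{\log(\rho/r)}\right)_+\le\frac{\log\left((d+1)4^k\binom dk\right)}{\log(\rho/r)} .$$

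(ii) If $|a-b|\le r$ and $f''g'''$ has $Z$ zeros in $D(a,2\rho)$, then
$$|h(a)-h(b)|\le C\left(1+Z+\frac{d+\log(1+|a|/r)}{\log(\rho/r)}+\frac{d\,|a-b|}r\right).$$

*Proof.* For a polynomial $P=\sum c_kt^k$ of degree at most $d$, let $J_P(r)$ be the mean of $\log|P|$ on $|t|=r$. Jensen's and Vieta's formulas give
$$\tbinom dk^{-1}|c_k|r^k\le e^{J_P(r)}\le(d+1)\max_j|c_j|r^j. \tag{3}$$
The quotient $(J_P(\rho)-J_P(r))/\log(\rho/r)$ lies between the numbers of zeros in $|t|\le r$ and in $|t|<\rho$. Applied to $u(a+te^{i\theta})$, this gives
$$n_\theta(a,r)\log\frac\rho r\le\log\frac{M(a,\rho)}{M(a,r)}+\log\left((d+1)\binom dk\frac{\|p_k\|_\infty}{|p_k(\theta)|}\right).$$
Since $e^{ik\theta}p_k$ is a polynomial of degree at most $2k$ in $e^{i\theta}$, (3) also gives $\operatorname{av}\log(\|p_k\|_\infty/|p_k|)\le k\log4$. This proves (i).

For (ii), apply the same argument to $\partial_t^3u(a+te^{i\theta})$ and use Rolle's theorem. By (2) and (3), with circles centred at $a$,
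$$\log\max_{k\ge3}\|p_k\|_\infty t^{k-3}=\max\bigl(J_{f''}(t),J_{g'''}(t)\bigr)+O\bigl(d+\log(1+|a|/t)\bigr).$$
So $\operatorname{av}n_\theta(a,r)$ is bounded by the first three terms in (ii). This average bounds the difference between $h(a)$ and the mean of $h$ on $D(a,r)$. The same holds at $b$. The means over the two discs differ by at most $Cd|a-b|/r$. ∎

### 3.3. Near-zeros on rays

Use the lift centred at $0$, and let $d$ be large. Put $s=-g/(zf)$. On the ray of angle $\theta$, $F$ agrees with the holomorphic polynomial
$$F_\theta=g+e^{-2i\theta}zf=zf\,(e^{-2i\theta}-s).$$

Call $\theta$ *regular* if $e^{-2i\theta}$ has distance at least $d^{-3}$ from $s(\infty)$ and from the critical values of $s$. The other angles have measure $O(d^{-2})$.

For regular $\theta$, the equation $s(z)=e^{-2iw}$ has $d$ univalent branches $z=e^{\zeta(w)}$ on $|w-\theta|<d^{-3}/4$, with disjoint images. They omit $0$, because $s(0)=\infty$. By Koebe's theorems,
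$$|\zeta'|+|\zeta''/\zeta'|\le Cd^3\qquad\text{for }|w-\theta|\le d^{-3}/8. \tag{4}$$

A *cell* of $\theta$ is the image of $\{|w-\theta|<e^{-d}\}$ under a branch. Fix an integer $2\le\ell\le d$. A cell is *thin* if it contains a point $z=e^{\zeta(w)}$ with
$$\arg z=\theta,\qquad |z|\ge1,\qquad |w-\theta|\le e^{-2d}|z|^{-\ell}.$$
Let $T(\theta)$ be the number of thin cells, with $T=0$ at nonregular angles.

**Lemma 3.** $\operatorname{av}T\le Cd/\ell$.

*Proof.* Divide the circle into intervals of length comparable to $d^{-4}$. Fix an interval $I$ containing a regular angle, and one branch over $I$. Let $\Theta\subset I$ be the set of angles at which its cell is thin. We bound the sum of $\operatorname{diam}\Theta$ over these $O(d^5)$ choices.

Suppose $\Theta\ne\emptyset$. By (4), $\operatorname{Re}\zeta\ge-C/d$ within distance $d^{-4}$ of $I$. For a suitable determination of $\zeta$ modulo $2\pi i$,
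$$|\operatorname{Im}\zeta(\theta)-\theta|\le Ce^{-2d}\,|\zeta'(\theta)e^{-\ell\zeta(\theta)}|\qquad(\theta\in\Theta). \tag{5}$$

For $m\in\{0,\ell\}$ and $|c|=1$, put $s_{m,c}(z)=s(z)(1+2ic\,e^{-d}z^{-m})$. For $\theta\in I$, solve $s_{m,c}(e^{\zeta(w)})=e^{-2i\theta}$ in the form
$$w=\theta+\tfrac1{2i}\log\bigl(1+2ic\,e^{-d}e^{-m\zeta(w)}\bigr).$$
The right side is a contraction on $|w-\theta|\le d^{-4}$. The solution is continuous in $\theta$ and satisfies
$$w-\theta=c\,e^{-d}e^{-m\zeta(\theta)}\bigl(1+O(e^{-d/2})\bigr).$$
By (4) and (5), for $\theta\in\Theta$,
$$\operatorname{Im}\zeta(w)-\theta=e^{-d}|\zeta'(\theta)e^{-m\zeta(\theta)}|\Bigl(\sin\bigl(\arg c+\arg\zeta'(\theta)-m\theta\bigr)+O(e^{-d/2})\Bigr).$$

Take $\theta_1<\theta_2$ in $\Theta$. Put $\delta=\arg\zeta'(\theta_2)-\arg\zeta'(\theta_1)$, which is $O(1/d)$. For uniformly random $c$, the last expression has opposite signs at $\theta_1$ and $\theta_2$ with probability
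$$|\delta-m(\theta_2-\theta_1)|/\pi+O(e^{-d/2}).$$
The probabilities for $m=0$ and $m=\ell$ sum to at least $\ell(\theta_2-\theta_1)/\pi-O(e^{-d/2})$.

Each such sign change gives a solution of $\bar z=z\,s_{m,c}(z)$ with $\theta_1<\arg z<\theta_2$. Different intervals or branches give different solutions. The degree of $zs_{m,c}$ is between $2$ and $2d$, so (KN) allows at most $10d$ solutions. Hence
$$\frac\ell\pi\sum\operatorname{diam}\Theta\le20d+O(d^5e^{-d/2}).\qquad∎$$

## 4. The upper bound in Theorem B

Take a sequence of polynomials as in §3.1, with $d\to\infty$ and $n/d\to\alpha>0$. Fix $\kappa\in(\alpha,2\alpha)$; then $\kappa<1$. We prove
$$\alpha\le2(1-\kappa). \tag{6}$$
Letting $\kappa\to2\alpha$ then gives $\alpha\le2/5$.

The function $M(0,r)r^{-\kappa d}$ has a minimum on $(0,\infty)$. After dilating the plane and multiplying $u$ by a constant, we may assume
$$M(0,1)=1,\qquad M(0,r)\ge r^{\kappa d}\quad(r>0). \tag{7}$$
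We pass to subsequences freely and assume $\sum1/d<\infty$. Measures converge against compactly supported continuous functions. We use the standard compactness theorem for subharmonic functions and Hartogs' lemma [H, Theorem 4.1.9].

### 4.1. Limiting height and flux

We may assume that the zero-counting measures of $f''g'''$, divided by $d$, converge. Let $Y$ be the countable set of atoms of the limit.

For $a\notin Y$, apply Lemma 2(ii), choosing first $\rho$, then $r/\rho$, then $|a-b|/r$ small. A diagonal argument gives a continuous function $H:\mathbb C\setminus Y\to[0,\frac12]$ with the following property. For every $a\notin Y$ and $\varepsilon>0$, there is a neighbourhood of $a$ on which
$$|h/d-H(a)|\le\varepsilon\quad\text{for all large }d. \tag{8}$$

Call a sequence of lifts *admissible* if their zeros are nondegenerate, their zero-counting measures divided by $d$ converge to a measure $\lambda$, and
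$$d^{-1}\log(|f|+|g|)\to V\quad\text{in }L^1_{\rm loc}$$
with $V$ subharmonic. Put $\mu=\Delta V/2\pi$. Then $\mu(\mathbb C)\le1$ and $\lambda(\mathbb C)\le5$.

By (7), $\log M(a,r)=O(d)$ for fixed $a$ and $r$. So the lifts centred at any fixed $a$ have an admissible subsequence. For it, (2) and Hartogs' lemma give
$$d^{-1}\log M(a,r)\to\max_{|z-a|=r}V. \tag{9}$$

On the lines $\operatorname{Re}z=t$, $\operatorname{Im}z=t$ and the circle $|z-a|^2=t$, the function $F$ equals, respectively,
$$g-zf+2tf,\qquad g+zf-2itf,\qquad \frac{(z-a)(g+\bar af)+tf}{z-a}.$$
Let $P_t=P+tQ$ be one of these three numerators, or $g+tf$. On any bounded interval, the integral in $t$ of
$$\bigl|\log|P_t|-\log(|P|+|Q|)\bigr|$$
is bounded independently of $z$ and $d$. Also, $\log(|P|+|Q|)-\log(|f|+|g|)$ is bounded in $L^1_{\rm loc}$. Since $\sum1/d<\infty$, for almost every $t$ we have
$$d^{-1}\log|P_t|\to V\quad\text{in }L^1_{\rm loc}. \tag{10}$$
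In particular, the zero-counting measure of $P_t$, divided by $d$, tends to $\mu$.

From now on all lines and circles are *generic*: they satisfy (10), are null for $\mu$ and $\lambda$, avoid $Y$ and the zeros of the lifts, and meet each nodal set in finitely many points. This excludes a null set of $t$ in each family.

On a segment or circle, the form $\mathrm d\arg(z-\xi)$ has total variation at most $2\pi$. In that norm it is continuous in $\xi$ off the curve, and tends to $0$ as $\xi\to\infty$. So on generic segments and circles,
$$d^{-1}\,\mathrm d\arg F\to\omega:=\int\mathrm d\arg(z-\xi)\,\mu(\mathrm d\xi)\quad\text{in total variation}. \tag{11}$$
On circles $|z-a|=r$, dominated convergence gives, in the same norm,
$$\omega\to\mu(\{a\})\,\mathrm d\theta\quad(r\to0),\qquad \omega\to\mu(\mathbb C)\,\mathrm d\theta\quad(r\to\infty). \tag{12}$$

**Lemma 4.** Fix admissible lifts. For continuous $\Psi:[0,1]\to\mathbb R$, put $\psi=\Psi(h/d)$. There is a finite signed measure $\sigma_\Psi$ such that, for generic rectangles and discs $G$,
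$$2\pi\sigma_\Psi(G)=\lim\frac1d\int_{\partial G}\psi\,\mathrm d\arg F=\int_{\partial G}\Psi(H)\,\omega. \tag{13}$$
It satisfies
$$\begin{aligned}\sigma_\Psi(\{a\})&=\lim_{r\to0}\mu(\{a\})\operatorname{av}\Psi(H(a+re^{i\theta})),\\ \sigma_\Psi(\mathbb C)&=\lim_{R\to\infty}\mu(\mathbb C)\operatorname{av}\Psi(H(Re^{i\theta})).\end{aligned} \tag{14}$$
If $O$ is open and $\Psi(H)\ge c$ on $O\setminus Y$, then $\sigma_\Psi\ge c\mu$ on $O$.

*Proof.* The function $\psi$ jumps only where $\operatorname{Re}F=0$. If $\chi$ is smooth and vanishes near $\pm\pi/2$, then $\psi\,\chi(\arg F)\,\mathrm d\arg F$ is a smooth closed form off the zeros of $F$. Apply Stokes' theorem and let $\chi$ increase to $1$. This gives
$$\int_{\partial G}\psi\,\mathrm d\arg F=2\pi\sum_{a\in G,\ F(a)=0}\operatorname{ind}(a)\,\psi^*(a),$$
where $\psi^*(a)$ is the mean of the values of $\psi$ on the two sides of the nodal curve at $a$.

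Every limit point of the measures $d^{-1}\sum\operatorname{ind}(a)\psi^*(a)\delta_a$ is dominated by a multiple of $\lambda$. By (8) and (11) it satisfies (13), so it is unique. Call it $\sigma_\Psi$. It is linear in $\Psi$, and $\sigma_1=\mu$. Formula (14) follows from (12).

For the last claim we may subtract $c$ from $\Psi$ and assume $c=0$. By (8), each $a\in O\setminus Y$ has a neighbourhood on which
$$\sigma_\Psi\ge\Psi(H(a))\mu-\varepsilon\lambda\ge-\varepsilon\lambda .$$
As $\varepsilon$ is arbitrary, $\sigma_\Psi\ge0$ on $O\setminus Y$. The countably many points of $O\cap Y$ have nonnegative mass by (14). ∎

Unless stated otherwise, we now use the lifts centred at $0$. Put
$$m(r)=\max_{|z|=r}V,\qquad\kappa_-=\mu(\{0\}),\qquad\kappa_+=\mu(\mathbb C).$$
The function $m$ is convex in $\log r$, with limiting slopes $\kappa_-$ and $\kappa_+$. By (7) and (9),
$$\kappa_-\le\kappa\le\kappa_+\le1 .$$

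### 4.2. The flux inside the nest is large

**Lemma 5.** Along some sequence of generic radii $R\to\infty$, the functions $H(Re^{i\theta})$ converge uniformly to a function $H_\infty(\theta)$ with Lipschitz constant at most $\kappa_+/\pi$. In particular,
$$\sigma_\Psi(\mathbb C)=\kappa_+\operatorname{av}\Psi(H_\infty).$$

*Proof.* Put $Q(z)=g(Rz)+Rz^{-1}f(Rz)$ and $Q^*(z)=\overline{Q(1/\bar z)}$. On the unit circle, $Q+Q^*=2u(Rz)$.

As $R\to\infty$, we have $V(Rz)-m(R)\to\kappa_+\log|z|$ in $L^1_{\rm loc}$. By (8) and (10), we can let $R\to\infty$, with $d$ growing sufficiently fast, so that $h/d-H\to0$ uniformly on $\Gamma_R$ and
$$d^{-1}\log|Q|-m(R)\to\kappa_+\log|z|\quad\text{in }L^1_{\rm loc}(\mathbb C\setminus\{0\}).$$
The corresponding limit for $Q^*$ is $-\kappa_+\log|z|$. The two limits differ off the unit circle. Therefore
$$d^{-1}\log|Q+Q^*|-m(R)\to\kappa_+\bigl|\log|z|\bigr|$$
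locally in measure, and hence in $L^1_{\rm loc}(\mathbb C\setminus\{0\})$ by subharmonicity.

The Riesz measure of this limit is $\kappa_+\mathrm d\theta/\pi$ on the unit circle. So $u(Re^{i\theta})$ has at most $(\kappa_+|I|/\pi+o(1))d$ zeros on a closed arc $I$. This bounds the oscillation of $h$ on that arc, and the Arzelà–Ascoli argument applies. ∎

**Lemma 6.** $H\le\max H_\infty$ on $\mathbb C\setminus Y$.

*Proof.* Suppose not. Put $y=\max H_\infty$ and $\Psi(t)=(t-y)_+$. The set $\mathbb C\setminus Y$ is connected, so it contains a point $a$ with $H(a)>y$ at which $H$ is not locally constant. Choose $r$ such that $\Psi(H)$ has a positive lower bound on $D(a,4r)\setminus Y$.

By Lemma 5 and (14), $\operatorname{av}\Psi(H(Re^{i\theta}))\to0$ along generic radii. The function $H$ does not depend on the lifts. So for *any* admissible lifts along a further subsequence, (14) gives $\sigma_\Psi(\mathbb C)=0$. By Lemma 4, their measure $\mu$ vanishes on $D(a,4r)$. That is, their potential is harmonic there.

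Let $V_a$ be the potential of the lifts centred at $a$. Suppose it is nonconstant on this disc, and put $c=V_a(a)$. Adding $ie^{cd}$ to the lifts produces a potential equal to $\max(V_a,c)$ on the disc. This is not harmonic, a contradiction. Hence $V_a$ is constant there.

By (9), $\log(M(a,3r)/M(a,r))=o(d)$. The index $k$ attaining $M(a,r)$ is therefore $o(d)$. Lemma 2(i) gives $\operatorname{av}n_\theta(a,r)=o(d)$. Thus $H=H(a)$ on $D(a,r)\setminus Y$, contrary to the choice of $a$. ∎

For a set $I$ of heights, define its flux by
$$\mathcal F(I)=\frac{\kappa_+}{2\pi}\,\bigl|\{\theta:H_\infty(\theta)\in I\}\bigr| .$$

**Proposition 7.** $\mathcal F((0,1])\ge\alpha$.

*Proof.* Put $y=\alpha-\kappa_-/2$, which is positive. For $z=re^{i\theta}$ we have
$$2n-h(z)-h(-z)\le n_\theta(0,r).$$
Apply Lemma 2(i) with $\rho=\sqrt r$, and let first $d\to\infty$ and then $r\to0$. By (9),
$$\operatorname{av}\bigl(2y-H(re^{i\theta})-H(-re^{i\theta})\bigr)_+\to0 .$$
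So for each $y'<y$, we have $H>y'$ on a fraction at least $\frac12-o(1)$ of $\Gamma_r$.

This has two consequences. First, $\max H_\infty\ge y$ by Lemma 6. Second, if $\Psi\ge0$ and $\Psi=1$ on $[y',1]$, then Lemma 4 gives
$$\sigma_\Psi(\mathbb C)\ge\sigma_\Psi(\{0\})\ge\kappa_-/2 .$$
Letting $\Psi$ decrease to $1_{[y,1]}$, we get $\mathcal F([y,1])\ge\kappa_-/2$.

If $H_\infty>0$ everywhere, then $\mathcal F((0,1])=\kappa_+\ge\alpha$. Otherwise $H_\infty$ takes both values $0$ and $y$. By Lemma 5, the set $\{0<H_\infty<y\}$ then contains two disjoint arcs of length at least $\pi y/\kappa_+$. Hence
$$\mathcal F((0,1])\ge y+\kappa_-/2=\alpha .\qquad∎$$

### 4.3. The flux inside the nest is small

**Proposition 8.** $\mathcal F((0,1])\le2(1-\kappa_+)$.

*Proof.* It suffices to prove $\sigma_\Psi(\mathbb C)\le2(1-\kappa_+)$ for every $L$-Lipschitz function $\Psi:[0,1]\to[0,1]$ with $\Psi(0)=0$. We remove the low-degree terms of $F$ and apply (KN) to what remains. Lemma 3 controls the error.

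Fix $0<\varepsilon<\kappa_+/4$, and put
$$k=\lfloor(\kappa_+-3\varepsilon)d\rfloor,\qquad\ell=\lfloor\varepsilon d\rfloor .$$
Let $A$ be the sum of the terms of $F$ of total degree at least $k$. Let $B=\gamma z^k$, with $\gamma\in[e^{2d},2e^{2d}]$ generic. Let $A_\theta$ be $A$ with $\bar z$ replaced by $e^{-2i\theta}z$. By (2) and (7) the coefficients of $F$ are bounded, so
$$|F-A|,\ |F_\theta-A_\theta|\le e^{-d}|B|\qquad(|z|\ge1). \tag{15}$$

*Step 1: good rays.* By (10), choose $P=g+tf$ with $0\le t\le1$ and $d^{-1}\log|P|\to V$. Then
$$P=c_0\prod_\xi\frac{z-\xi}{\max(1,|\xi|)},\qquad|c_0|\ge e^{-Cd}.$$
For large $d$, at least $(\kappa_+-\varepsilon)d$ roots lie in a fixed disc $D(0,R_0)$, with $R_0\geq1$.

Call $\theta$ *good* if it is regular, if $|\sin(\theta-\arg\xi)|\ge d^{-2}$ for every nonzero root $\xi$ of $Pf''g'''$, and if
$$\prod_{P(\xi)=0,\ \xi\ne0}|\sin(\theta-\arg\xi)|\ge e^{-d/\varepsilon}.$$
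Since $\operatorname{av}\log|\sin\theta|=-\log2$, Markov's inequality shows that the bad angles have measure at most $2\pi\varepsilon$ for large $d$.

Let $\theta$ be good, $|z|\ge R_0$ and $|\arg z-\theta|\le d^{-3}$. Each nonzero root of $P$ satisfies
$$|z-\xi|\ge\tfrac12\max(|z|,|\xi|)\,|\sin(\theta-\arg\xi)|.$$
Hence, with $K$ independent of $d$ and $\theta$,
$$|g|+|zf|\ge|P|\ge e^{-Kd}|z|^{(\kappa_+-\varepsilon)d}.$$
Since $k+\ell\le(\kappa_+-2\varepsilon)d$, there is a fixed $R_1\geq R_0$ such that $|B|\le e^{-3d}|z|^{-\ell}(|g|+|zf|)$ in the part of this sector where $|z|\ge R_1$. In that part,
$$|F_\theta|\le10|B|\quad\Longrightarrow\quad|s-e^{-2i\theta}|\le30e^{-3d}|z|^{-\ell}. \tag{16}$$

*Step 2: the exceptional set.* Let $E=\{|z|\ge2R_1:\ |A|<|B|\}$. By (15) and (16), each point of $E$ on a good ray lies in a thin cell. By (4), the closure of that cell lies in the region where (16) holds. So $|F_\theta|>10|B|$ on its boundary.

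The cell contains exactly one zero of $F_\theta$. By Rouché's theorem, $A_\theta/B$ takes each value of modulus less than $9$ exactly once in the cell. The radius of convexity of univalent functions is $2-\sqrt3>1/9$. Hence the part of the cell where $|A_\theta|<|B|$ is convex.

Thus $E$ meets a good ray in at most $T(\theta)$ intervals, each of logarithmic length at most $e^{-d/2}$. Across each interval, $h$ changes by $O(d/\log d)$. This follows from Lemma 2(ii) with $\rho=d^{-3}|a|$, $r=d^{-4}|a|$ and $Z=0$.

By Fubini's theorem and the summability of $de^{-d/2}$, for almost every $R>2R_1$ the set $E\cap\Gamma_R$ has angular measure at most $2\pi\varepsilon+o(1)$. Fix such a generic $R$.

*Step 3: counting zeros.* For $|c|=1$ put $F_c=A+cB$. The quotient $F_c/z^{k-1}$ has the form $g_1+\bar zf_1$ and degree at most $d-k+1$. So $F_c$ has at most $2(d-k+1)$ zeros with negative Jacobian outside the origin. By Sard's theorem and the genericity of $\gamma$, for almost every $c$ all its nonzero zeros are nondegenerate and avoid the nest and $\Gamma_R$.

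Write $\psi=\sum_j\beta_j1_{\Omega_j}$ with $|\beta_j|\le L/d$. Apply the argument principle in each $\Omega_j\setminus D(0,R)$, and sum with weights $\beta_j$. Since $0\le\psi\le1$, we obtain
$$\int_{\Gamma_R}\psi\,\mathrm d\arg F_c\le4\pi(d-k+1)+\sum_j\beta_j\int_{\partial\Omega_j\setminus D(0,R)}\mathrm d\arg F_c. \tag{17}$$

Average over $c$. Fubini's theorem applies, because Bézout's theorem bounds the total variation of $\arg F_c$ on these curves uniformly in $c$. The average of $\mathrm d\arg F_c$ is $\mathrm d\arg A$ where $|A|>|B|$, and $k\,\mathrm d\theta$ where $|A|<|B|$.

Off $E$, (15) gives $\arg A=\arg F+O(e^{-d})$. By Bézout's theorem, the nest, $\Gamma_R$ and $\{|A|=|B|\}$ cut the curves of integration into $O(d^2)$ arcs. So off $E$ we may replace $\mathrm d\arg A$ by $\mathrm d\arg F$, with total error $o(1)$. On the nest, $\mathrm d\arg F=0$.

Consequently the average of the last sum in (17) is
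$$k\int_0^{2\pi}e(\theta)\,\mathrm d\theta+o(1),$$
where $e(\theta)$ is the total signed drop of $\psi$ across the intervals of $E\setminus D(0,R)$ on the ray of angle $\theta$. Almost every ray crosses the nest at most $d$ times, so $|e|\le L$. On good rays, Step 2 gives $|e|\le CL\,T(\theta)/\log d$. By Lemma 3, the average of the sum is therefore at most $(2\pi L\varepsilon+o(1))d$.

The average of the left side of (17) is at least
$$\int_{\Gamma_R}\psi\,\mathrm d\arg F-\int_{\Gamma_R\cap E}|\mathrm d\arg F|-o(1).$$
Divide by $2\pi d$ and let $d\to\infty$. By (11) and (13),
$$\sigma_\Psi(D(0,R))\le2(1-\kappa_+)+(L+7)\varepsilon+\frac1{2\pi}\int_{\Gamma_R}|\omega-\kappa_+\mathrm d\theta| .$$
Let $R\to\infty$, using (12), and then let $\varepsilon\to0$. ∎

Propositions 7 and 8 give $\alpha\le2(1-\kappa_+)\le2(1-\kappa)$. This is (6), and Theorem B is proved. ∎

## 5. Proof of Theorem C

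We adapt the polynomial method used for joints by Guth and Katz [GK] and for curve tangencies by Ellenberg, Solymosi and Zahl [ESZ]. The counting input is the following theorem of Lundberg, Rosen and Zhang [LRZ, Theorem 1.1].

**(LRZ)** *A polynomial of degree $a$ in $z$ and degree $b$ in $\bar z$, where $a>b\ge1$, has at most $(4b+1)a-5b$ zeros if it has finitely many.*

Let $\Sigma=\{u=0,\nabla u=0\}$. Put $G=iF$ for a lift $F$, so that $u=\operatorname{Im}G$. Define
$$\mathbf j=(x,y,G,G_x,G_y):\mathbb R^2\to\mathbb C^5 .$$
This map is real on $\Sigma$.

Let $J=\lceil10d^{1/3}\rceil$. If $P(x,y,w,p,q)$ is a real polynomial of degree at most $J$, then $P\circ\mathbf j$ has degree at most $Jd$ in $z$ and at most $J$ in $\bar z$. Since
$$\binom{J+5}5>2(Jd+1)(J+1),$$
some nonzero such $P$ satisfies $P\circ\mathbf j=0$. Among these choose one of least weighted degree, giving $w$ weight $2$ and the other variables weight $1$. It is not constant.

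The four vector fields
$$\partial_p,\qquad\partial_q,\qquad\partial_x+p\partial_w,\qquad\partial_y+q\partial_w$$
lower the weighted degree and do not raise the ordinary degree. Together with their commutators they span all directions. So one of them, $X$, has $XP\ne0$. By minimality, $Q=(XP)\circ\mathbf j$ is not identically zero.

We claim that $Q$ vanishes at every isolated point $a$ of $\Sigma$. Since $P$ is real, $P\circ\bar{\mathbf j}=0$ as well. Subtracting the two identities gives
$$\beta u+\mathbf b\cdot\nabla u=0,$$
where $(\beta,\mathbf b)$ is the mean of $(P_w,P_p,P_q)$ over the segment from $\bar{\mathbf j}$ to $\mathbf j$. These coefficients are real and smooth.

Suppose $\mathbf b(a)\ne0$. Choose local coordinates $(s,t)$ centred at $a$ with $\mathbf b=\partial_s$. Then $u(s,t)$ is a smooth positive multiple of $u(0,t)$. So $\Sigma$ contains an arc through $a$, a contradiction.

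Hence $P_p=P_q=0$ at $\mathbf j(a)$. Differentiating $P\circ\mathbf j=0$ now shows that $P_x+pP_w$ and $P_y+qP_w$ vanish there too. This proves the claim.

Write $Q=Q_0Q_1$, where $Q_0$ is the greatest common divisor of $\operatorname{Re}Q$ and $\operatorname{Im}Q$ in $\mathbb R[x,y]$. Then $Q_1$ has finitely many zeros, and by (LRZ) their number is $O(J^2d)$. In the cases not covered by (LRZ), $Q_1$ is holomorphic or has total degree at most $2J$, and the same bound is immediate.

The polynomial $Q_0$ is real and has degree at most $J$ in $\bar z$, so its total degree is at most $2J$. Consider an irreducible real factor of degree $e$. If it fails to divide one of $u,u_x,u_y$, it vanishes at no more than $ed$ points of $\Sigma$. If it divides all three, each isolated point of $\Sigma$ on it is one of its at most $e^2$ singular points.

Altogether, $\Sigma$ has $O(J^2d)=O(d^{5/3})$ isolated points. ∎

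## References

[ESZ] J. Ellenberg, J. Solymosi, J. Zahl, *New bounds on curve tangencies and orthogonalities*, Discrete Analysis (2016).

[GK] L. Guth, N. Katz, *Algebraic methods in discrete analogs of the Kakeya problem*, Adv. Math. 225 (2010).

[GKL] J. Gómez-Serrano, R. Koirala, A. Logunov, *Nested nodal loops of biharmonic functions*, arXiv:2605.18699.

[H] L. Hörmander, *The Analysis of Linear Partial Differential Operators I*, Springer.

[K] R. Koirala, *Nested nodal loops for sums of Laplace eigenfunctions*, arXiv:2605.18705.

[KN] D. Khavinson, G. Neumann, *On the number of zeros of certain rational harmonic functions*, Proc. Amer. Math. Soc. 134 (2006); arXiv:math/0401188.

[LRZ] E. Lundberg, Z. Rosen, T. Zhang, *On the number of zeros of polyanalytic polynomials*, arXiv:2611.13278.

[V] O. Viro, *Patchworking real algebraic varieties*, arXiv:math/0611382.
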